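\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convent}[theorem]{Convention}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gp}{\Gamma_+}
\newcommand{\PG}{P_{\Gamma_+}}
\newcommand{\Ell}{\operatorname{Ell}^m_{\Gamma_+}(M,E)}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\jxi}{\langle\xi\rangle}

\begin{document}

\title[Continuity of Sectorial Projections]
{A Short Proof of the Continuity of Sectorial Projections of
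Elliptic Pseudo-differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boo{\ss}-Bavnbek, Chen, Lesch and Zhu proved that the sectorial
projection of an elliptic pseudo-differential operator of order $m>0$
on a closed manifold is bounded on every Sobolev space $H^s$ and
depends continuously on the operator. We derive their theorem from the
resolvent identity and the Cauchy--Schwarz inequality. The argument
gives a local Lipschitz estimate in terms of a single operator norm,
that from $H^{s+m/2}$ to $H^{s-m/2}$. It applies without change to
bounded holomorphic functions of the operator.

The only input from the symbolic calculus is the classical resolvent
bound along rays of minimal growth, which we reprove in the Appendix.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This note shows that the continuity of sectorial projections can be
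proved without approximating them by symbols. We compare the given
operator with a diagonal operator whose sectorial projection is zero.
The resolvent identity places the diagonal resolvent on both sides of
the integrand. One scalar integral then gives boundedness and
continuity together.

\subsection{Sectorial projections of elliptic operators}

We work in the setting of \textsc{Boo{\ss}-Bavnbek, Chen, Lesch} and
\textsc{Zhu} \cite{BCLZ}.

\begin{convent}\label{c:data}
\textbf{(a)} $M$ is a closed Riemannian manifold, $E\to M$ is a
Hermitian vector bundle, and $m>0$. We write $H^t=H^t(M;E)$, and
$\|\cdot\|_{t,t'}$ is the norm of $\cB(H^t,H^{t'})$.

\textbf{(b)} $\mathrm L^k$ denotes the pseudo-differential operators
on $E$ of order $k$ and type $(1,0)$, and $\mathrm{CL}^k$ the classical
ones. Each $A\in\mathrm L^m_{\mathrm{pc}}:=\mathrm{CL}^m+\mathrm L^{m-1}$
has a homogeneous principal symbol $\sigma_m(A)$.

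\textbf{(c)} We fix $R>0$ and angles $\alpha_1$ and
$\alpha_2=\alpha_1-\theta$ with $0<\theta<2\pi$. The contour $\Gp$ is
the positively oriented boundary of
\[
\Lambda_+:=\{re^{i\alpha}\mid r>R,\ \alpha_2<\alpha<\alpha_1\}.
\]
It consists of two half-lines and an arc.

\textbf{(d)} $\Ell$ is the set of $A\in\mathrm L^m_{\mathrm{pc}}$ such
that $A$ has no eigenvalue on $\Gp$ and, for $\xi\neq0$, the matrix
$\sigma_m(A)(x,\xi)$ has no eigenvalue on the closed rays
$L_{\alpha_j}:=e^{i\alpha_j}[0,\infty)$, $j=1,2$. In particular, such an
$A$ is elliptic.

\textbf{(e)} The \emph{sectorial projection} of $A\in\Ell$ is given on
smooth sections by
\begin{equation}\label{e:def}
\PG(A):=\frac{-1}{2\pi i}\,A\int_{\Gp}\lambda^{-1}(A-\lambda)^{-1}\,d\lambda .
\end{equation}
\end{convent}

These projections go back to \textsc{Burak} \cite{Bur} and
\textsc{Wodzicki} \cite{Wod}. For classical $A$ they are
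pseudo-differential operators of order $0$. \textsc{Grubb} \cite{Gru}
deduces this from a formula expressing $\PG(A)$ as a difference of two
logarithms. On noncommutative tori, \textsc{Lee} and \textsc{Ponge}
\cite{LP} obtain it from a calculus with parameter. We neither use nor
reprove this structural result.

\subsection{Perturbations of sectorial projections}

\subsubsection{Symbolic methods}
The continuity of $A\mapsto\PG(A)$ under perturbations of top order is
the main theorem of \cite{BCLZ}. The proof there constructs a symbolic
approximation of the integral in \eqref{e:def} and shows that the
approximation varies continuously. The variation of the error is split
into five terms, which are controlled by a composition lemma with
parameter. For classical operators whose symbols depend on finitely
many parameters, \textsc{Grubb} \cite[Section 3]{Gru} points out another
route, through \textsc{Seeley}'s complex powers \cite{See} and
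\textsc{Okikiolu}'s analysis of logarithms \cite{Oki}.

\subsubsection{Functional analytic methods}
In a single Hilbert space, minimal growth of the resolvent does not
make the sectorial projection bounded; see \textsc{McIntosh} and
\textsc{Yagi} \cite{MY}. It is well known that matters improve in the
interior of a scale of spaces. By \textsc{Dore} \cite{Dor}, an
invertible sectorial operator has a bounded $H^\infty$-calculus on the
real interpolation spaces between its domain and the ambient space. For
Hilbert spaces see \textsc{Auscher, McIntosh} and \textsc{Nahmod}
\cite{AMN}. \textsc{Kalton, Kunstmann} and \textsc{Weis} \cite{KKW}
show that the calculus survives perturbations which are small at two
levels of a scale. Building on this, \textsc{Bauer, Bruveris, Harms}
and \textsc{Michor} \cite{BBHM} prove that functions of a sectorial
operator depend holomorphically on such perturbations.

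These are the closest precedents for our argument, and the principle of
working in the middle of a scale is taken from them. Estimating a
resolvent integral by two square integrals is also an old device; see
\textsc{Heinz} \cite{Hei}, \textsc{Kato} \cite{Kat} and
\textsc{McIntosh} \cite{McI86}. Our contribution is to observe that
this device proves the theorem of \cite{BCLZ} directly, and that the
square integral is needed for one diagonal operator only. None of the
results just cited enters the proof.

\subsection{Main result}

\subsubsection{Topology and statement}
Let $\Op$ be a right inverse of $\sigma_m$, built from local
quantizations and a partition of unity. The topology $\cT$ of
\cite[Section 2.3]{BCLZ} on $\mathrm L^m_{\mathrm{pc}}$ is generated by
the semi-norms
\begin{equation}\label{e:topology}
\|\sigma_m(A)\|_{C^j(S^*M)}\quad(j\ge0),\qquad
\|A-\Op(\sigma_m(A))\|_{k+m-1,k}\quad(k\in\Z).
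\end{equation}

\begin{theorem}\label{t:main}
Let $s\in\R$ and $A\in\Ell$. Then $\PG(A)$ extends to a bounded operator
on $H^s$. Moreover, there are $C,\delta>0$ such that
\begin{equation}\label{e:lipschitz}
\|\PG(B)-\PG(A)\|_{s,s}\le C\,\|B-A\|_{s+m/2,\,s-m/2}
\end{equation}
for all $B\in\Ell$ with $\|B-A\|_{s+m/2,\,s-m/2}\le\delta$. In
particular, the map
\[
\PG:\Ell\longrightarrow\cB(H^s)
\]
is continuous with respect to $\cT$.
\end{theorem}

The boundedness and the last sentence are the result of \cite{BCLZ}.
The estimate \eqref{e:lipschitz} sharpens it.

\subsubsection{The structure of this note}
Section \ref{s:def} introduces the diagonal operator, and Section
\ref{s:key} contains the key estimate. Theorem \ref{t:main} is deduced
in Section \ref{ss:proof}. The rest of Section \ref{s:appl}, which is
not needed for the theorem, settles two points left open in
\cite{BCLZ}. The Appendix proves the classical resolvent bound.

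\section{Definitions and notations}\label{s:def}

\subsection{The Sobolev scale}
Choose a Hermitian connection $\nabla$ on $E$ and put
$Q:=(I+\nabla^*\nabla)^{m/2}$. Let $(e_k)$ be an orthonormal basis of
$L^2(M;E)$ with $Qe_k=\mu_ke_k$, so that $\mu_k\ge1$. As usual, we norm
$H^t$ by
\[
\|u\|_t^2:=\sum_k\mu_k^{2t/m}|u_k|^2,\qquad u=\sum_ku_ke_k .
\]
From now on $s$ is fixed. We abbreviate $H_\pm:=H^{s\pm m/2}$ and write
$\|\cdot\|_\pm$, $\|\cdot\|_{+,-}$, etc., for the corresponding norms.
The scalar product $\langle w,v\rangle:=\sum_k\mu_k^{2s/m}w_k\overline{v_k}$
of $H^s$ extends to $H_-\times H_+$, with
\begin{equation}\label{e:pairing}
|\langle w,v\rangle|\le\|w\|_-\,\|v\|_+ .
\end{equation}

\subsection{Admissible operators}

\begin{dfn}
An operator $A\in\cB(H_+,H_-)$ is \emph{admissible} if
$A-\lambda:H_+\to H_-$ has an inverse $R_A(\lambda)$ for every
$\lambda\in\Gp$, and
\[
K(A):=\sup_{\lambda\in\Gp}\|R_A(\lambda)\|_{-,+}<\infty .
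\]
\end{dfn}

\begin{lemma}\label{l:resolvent}
Every $A\in\Ell$ is admissible.
\end{lemma}

This is the standard resolvent estimate of \textsc{Seeley}
\cite[Corollary 1]{See}, which is also the starting point of
\cite{BCLZ}. We prove it in the Appendix.

Let $A$ be admissible and $u\in H_+$. Then
$\lambda R_A(\lambda)u=R_A(\lambda)Au-u$ is bounded in $H_+$ for
$\lambda\in\Gp$. So the integral in \eqref{e:def}, applied to $u$,
converges absolutely in $H_+$. Moving $A$ under the integral sign, we
get
\begin{equation}\label{e:P}
\PG(A)u=\frac{-1}{2\pi i}\int_{\Gp}\bigl(\lambda^{-1}u+R_A(\lambda)u\bigr)\,d\lambda ,
\end{equation}
with absolute convergence in $H_-$. Thus $\PG(A)\in\cB(H_+,H_-)$ is
defined for every admissible $A$.

\subsection{The reference operator}\label{ss:reference}
Put $\beta:=\alpha_1+\pi-\theta/2$. The ray $e^{i\beta}[0,\infty)$
bisects the sector complementary to
$\{\alpha_2\le\arg\lambda\le\alpha_1\}$. Hence there is $c>0$ with
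\begin{equation}\label{e:angle}
|e^{i\beta}\mu-\lambda|\ge c\,(\mu+|\lambda|)
\qquad\text{for }\mu\ge0,\ \lambda\in\overline{\Lambda_+}.
\end{equation}
Our reference operator is $A_0:=e^{i\beta}Q$. Its resolvent
$R_0(\lambda)$ multiplies $e_k$ by $(e^{i\beta}\mu_k-\lambda)^{-1}$, so
$A_0$ is admissible by \eqref{e:angle}. Each function
$\lambda^{-1}(e^{i\beta}\mu_k-\lambda)^{-1}$ is holomorphic near
$\overline{\Lambda_+}$ and is $O(|\lambda|^{-2})$ on
$\overline{\Lambda_+}$. By Cauchy's theorem its integral over $\Gp$
vanishes, and therefore
\begin{equation}\label{e:zero}
\PG(A_0)=0 .
\end{equation}

\section{A square integral and the key estimate}\label{s:key}

\begin{lemma}\label{l:square}
With $\kappa:=(2+\theta)/c^2$, we have for all $u\in H^s$
\[
\int_{\Gp}\|R_0(\lambda)u\|_+^2\,|d\lambda|\le\kappa\,\|u\|_s^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:angle}, the left side is at most
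\[
c^{-2}\sum_k\mu_k^{2s/m}|u_k|^2\int_{\Gp}\frac{\mu_k\,|d\lambda|}{(\mu_k+|\lambda|)^2}.
\]
Each half-line contributes at most
$\int_0^\infty\mu_k(\mu_k+r)^{-2}\,dr=1$ to the last integral. The arc
contributes $\theta R\mu_k(\mu_k+R)^{-2}\le\theta$.
\end{proof}

For admissible $A$ we put $N(A):=1+K(A)\,\|A-A_0\|_{+,-}$.

\begin{prop}[Key estimate]\label{p:key}
Let $A$ and $B$ be admissible and $u\in H_+$. Then
$w:=\PG(B)u-\PG(A)u$ lies in $H^s$, and
\[
\|w\|_s\le\frac{\kappa}{2\pi}\,N(A)\,N(B)\,\|B-A\|_{+,-}\,\|u\|_s .
\]
\end{prop}

\begin{proof}
We suppress the argument $\lambda\in\Gp$. The resolvent identity gives
\begin{align*}
R_A&=R_0X, & X&:=I+(A_0-A)R_A, & \|X\|_{-,-}&\le N(A),\\
R_B&=YR_0, & Y&:=I+R_B(A_0-B), & \|Y\|_{+,+}&\le N(B).
\end{align*}
Using it once more, we obtain
\[
R_A-R_B=R_A(B-A)R_B=R_0\,T\,R_0,\qquad T:=X(B-A)Y,
\]
where $\|T\|_{+,-}\le\tau:=N(A)N(B)\|B-A\|_{+,-}$. So \eqref{e:P} yields
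\[
w=\frac1{2\pi i}\int_{\Gp}R_0TR_0u\,d\lambda .
\]
Let $v$ be a finite linear combination of the $e_k$. The adjoint $R_0^*$
for $\langle\cdot,\cdot\rangle$ is diagonal with the conjugate entries,
so $\|R_0^*v\|_+=\|R_0v\|_+$. By \eqref{e:pairing}, the Cauchy--Schwarz
inequality and Lemma \ref{l:square},
\begin{align*}
2\pi\,|\langle w,v\rangle|
&\le\int_{\Gp}|\langle TR_0u,R_0^*v\rangle|\,|d\lambda|\\
&\le\tau\int_{\Gp}\|R_0u\|_+\,\|R_0v\|_+\,|d\lambda|
\;\le\;\tau\kappa\,\|u\|_s\,\|v\|_s .
\end{align*}
Taking for $v$ the partial sums of $\sum_kw_ke_k$ proves the claim.
\end{proof}

\section{Applications}\label{s:appl}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
Let $A\in\Ell$. It is admissible by Lemma \ref{l:resolvent}.

\emph{Boundedness.} By \eqref{e:zero} we have
$\PG(A)=\PG(A)-\PG(A_0)$. Since $H_+$ is dense in $H^s$, Proposition
\ref{p:key} shows that $\PG(A)$ extends to a bounded operator on $H^s$.

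\emph{The Lipschitz estimate.} Let $\|B-A\|_{+,-}\le\delta:=1/(2K(A))$.
The Neumann series for $R_B=R_A\bigl(I+(B-A)R_A\bigr)^{-1}$ gives
$K(B)\le2K(A)$. Hence
\[
N(B)\le1+2K(A)\bigl(\|A-A_0\|_{+,-}+\delta\bigr)=2N(A),
\]
and Proposition \ref{p:key} gives \eqref{e:lipschitz} with
$C=\kappa N(A)^2/\pi$.

\emph{Continuity for $\cT$.} It remains to see that $\|\cdot\|_{+,-}$ is
$\cT$-continuous. Choose $k\in\Z$ with $k-1\le s-m/2\le k$. Then
$H_+\subset H^{k+m-1}$ and $H^k\subset H_-$, so for
$D\in\mathrm L^m_{\mathrm{pc}}$
\[
\|D\|_{+,-}\le\|\Op(\sigma_m(D))\|_{+,-}+\|D-\Op(\sigma_m(D))\|_{k+m-1,k}.
\]
The second summand is one of the semi-norms \eqref{e:topology}. The
first is at most a constant times $\|\sigma_m(D)\|_{C^j(S^*M)}$ for some
$j$, because the Sobolev operator norms of a quantized symbol are
bounded by finitely many of its symbol semi-norms. \qed

\subsection{Bounded holomorphic functions}
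Let $f$ be bounded and holomorphic in a neighborhood of
$\overline{\Lambda_+}$, and define
\[
f(A):=\frac{-1}{2\pi i}\,A\int_{\Gp}f(\lambda)\,\lambda^{-1}(A-\lambda)^{-1}\,d\lambda .
\]
The remark closing \cite[Section 5.2]{BCLZ} asks whether the
perturbation theorem extends to $f(A)$. It does.

\begin{cor}
Theorem \ref{t:main} holds with $f(A)$ in place of $\PG(A)$, with the
same $\delta$, and with $C$ replaced by $C\sup_{\Gp}|f|$.
\end{cor}

\begin{proof}
Cauchy's theorem gives $f(A_0)=0$ as in Section \ref{ss:reference}. In
\eqref{e:P} and in the proof of Proposition \ref{p:key}, the integrands
acquire the scalar factor $f(\lambda)$. This multiplies the key estimate
by at most $\sup_{\Gp}|f|$, and Section \ref{ss:proof} applies as it
stands.
\end{proof}

\subsection{The role of the shift by $m/2$}
It is suspected in \cite[Section 2.3]{BCLZ} that convergence in the norm
$\|\cdot\|_{m,0}$ does not force the projections to converge in
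$\cB(L^2)$. We confirm this with a construction of the kind used in
\cite{McI71,MY}. So the norm on the right of \eqref{e:lipschitz} cannot
be replaced by $\|\cdot\|_{s+m,s}$.

Take $M=S^1$, $m=1$, $\alpha_1=\pi/2$, $\theta=\pi$ and $R=1/2$. Let
$A=Q\oplus(-Q)$, where $Q=(1-d^2/dx^2)^{1/2}$ acts on functions. Then
$\PG(A)=I\oplus0$. Choose orthonormal eigenfunctions $g_1,g_2,\dots$ of
$Q$ whose eigenvalues satisfy $\nu_{j+1}\ge2\nu_j$. For $n\ge2$ define
smoothing operators $W_n$ and $X_n$ on the span of $g_1,\dots,g_n$ by the
matrix entries
\[
(W_n)_{jk}=\frac1{k-j},\qquad
(X_n)_{jk}=\frac{\nu_k}{(\nu_j+\nu_k)(k-j)}\qquad(j\ne k).
\]
Their diagonal entries are zero, and they vanish on the orthogonal
complement. We have $QX_n+X_nQ=W_nQ$, and $\|W_n\|_{0,0}\le\pi$ by
Hilbert's inequality. Testing $X_n$ on $n^{-1/2}(g_1+\dots+g_n)$ gives
\[
\|X_n\|_{0,0}\ge\frac1n\sum_{j<k\le n}\frac{\nu_k-\nu_j}{(\nu_j+\nu_k)(k-j)}
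\ge\frac1{3n}\sum_{d=1}^{n-1}\frac{n-d}{d}\longrightarrow\infty .
\]
Put $\varepsilon_n:=1/\|X_n\|_{0,0}$,
$S_n:=\bigl(\begin{smallmatrix}I&\varepsilon_nX_n\\0&I\end{smallmatrix}\bigr)$
and $A_n:=S_n^{-1}AS_n$. Then $\PG(A_n)=S_n^{-1}\PG(A)S_n$, and
\[
A_n-A=\begin{pmatrix}0&\varepsilon_nW_nQ\\0&0\end{pmatrix},\qquad
\PG(A_n)-\PG(A)=\begin{pmatrix}0&\varepsilon_nX_n\\0&0\end{pmatrix}.
\]
The operators $A_n$ have the same principal symbol and spectrum as $A$,
and $\|A_n-A\|_{1,0}\le\pi\varepsilon_n\to0$. Nevertheless
$\|\PG(A_n)-\PG(A)\|_{0,0}=1$ for all $n$.

\appendix

\section{The resolvent bound}

We prove Lemma \ref{l:resolvent} by the usual one-step parametrix.

\subsection{Facts from the calculus}
Put $\jxi:=(1+|\xi|^2)^{1/2}$. Let $S^k$ be the Fr\'echet space of
$\operatorname{End}E$-valued symbols $q$ on $T^*M$ which locally satisfy
$|\partial_x^\alpha\partial_\xi^\gamma q|\le C_{\alpha\gamma}\jxi^{k-|\gamma|}$.
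Choose finitely many real functions $\varphi_j\in C^\infty(M)$, supported
in trivializing charts, with $\sum_j\varphi_j^2=1$. Set
$\op(q):=\sum_j\varphi_j\,q_j(x,D)\,\varphi_j$, where $q_j$ is $q$ in the
$j$-th chart. Then $\op(1)=I$. Besides elliptic regularity and
Rellich's lemma, we use two textbook facts \cite[Section 18.1]{Hor}.
Neither involves a parameter.
\begin{enumerate}
\item[(F1)] For all $k,t\in\R$, operators of order $k$ are bounded
$H^{t+k}\to H^t$, and $\op:S^k\to\cB(H^{t+k},H^t)$ is continuous.
\item[(F2)] Let $A\in\mathrm L^m_{\mathrm{pc}}$, and let $a\in S^m$ equal
$\sigma_m(A)$ for $|\xi|\ge1$. For $q\in S^{1-m}$, the operators
\[
E_1(q):=A\op(q)-\op(aq),\qquad E_2(q):=\op(q)A-\op(qa)
\]
have order $0$.
\end{enumerate}
The linear maps $E_1,E_2$ are continuous from $S^{1-m}$ to
$\cB(H^{t+1},H^t)$ by (F1), and they take values in $\cB(H^t)$ by (F2).
By the closed graph theorem they are continuous from $S^{1-m}$ to
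$\cB(H^t)$, for every $t$.

\subsection{Proof of Lemma \ref{l:resolvent}}
Take $a:=\chi(|\xi|)\,\sigma_m(A)$, where $\chi\ge0$ is smooth, vanishes
near $0$ and equals $1$ on $[1,\infty)$. Consider the matrices
$\rho\,\sigma_m(A)(x,\omega)-\lambda$ with $|\omega|=1$, $\rho\ge0$,
$\lambda\in L_{\alpha_1}\cup L_{\alpha_2}$ and $(\rho,\lambda)\ne(0,0)$.
They are invertible by Convention \ref{c:data}(d). By compactness and
homogeneity, their inverses are $O((\rho+|\lambda|)^{-1})$.

Let $\lambda$ lie on one of the two half-lines of $\Gp$. Taking
$\rho=\chi(|\xi|)|\xi|^m$ and using $|\lambda|\ge R$, we see that
$q_\lambda:=(a-\lambda)^{-1}$ exists on all of $T^*M$ and is
$O((\jxi^m+|\lambda|)^{-1})$. Each derivative of $q_\lambda$ is a finite
sum of products $q_\lambda(\partial a)q_\lambda\cdots(\partial a)q_\lambda$,
where $\partial a$ stands for derivatives of $a$. Hence
\[
|\partial_x^\alpha\partial_\xi^\gamma q_\lambda|
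\le C_{\alpha\gamma}\,\jxi^{-|\gamma|}\bigl(\jxi^m+|\lambda|\bigr)^{-1}.
\]
With $\varepsilon:=\min(1,1/m)$ we have
$\jxi^m+|\lambda|\ge\jxi^{m-1}|\lambda|^\varepsilon$. So $q_\lambda$ is
bounded in $S^{-m}$, and it tends to $0$ in $S^{1-m}$ as
$|\lambda|\to\infty$. Since $aq_\lambda=q_\lambda a=1+\lambda q_\lambda$,
\[
(A-\lambda)\op(q_\lambda)=I+E_1(q_\lambda),\qquad
\op(q_\lambda)(A-\lambda)=I+E_2(q_\lambda).
\]
For large $|\lambda|$, both $\|E_1(q_\lambda)\|_{-,-}$ and
$\|E_2(q_\lambda)\|_{+,+}$ are at most $1/2$. Then
$A-\lambda:H_+\to H_-$ is bijective, and by (F1)
\[
\|R_A(\lambda)\|_{-,+}\le2\,\|\op(q_\lambda)\|_{-,+}=O(1).
\]

A compact part of $\Gp$ remains. The inclusion $H_+\subset H_-$ is
compact, so every $A-\lambda$ is a compact perturbation of an invertible
operator and thus Fredholm of index $0$. Its kernel consists of smooth
sections by elliptic regularity, so it is trivial for $\lambda\in\Gp$.
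Therefore $R_A(\lambda)\in\cB(H_-,H_+)$ exists on all of $\Gp$. It is
continuous in $\lambda$, hence bounded on the remaining compact part.
\qed

\begin{rem}
We inverted $a-\lambda$ only on the two half-lines and never on the arc.
So the topological obstruction described in \cite[Appendix B]{BCLZ} does
not arise.
\end{rem}

\end{document}
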